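# Single-timescale distributed GNE seeking for monotone aggregative games over time-varying digraphs via second-order tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study aggregative games with local constraints and affine coupling constraints, in which no agent observes the aggregate. Gadjov and Pavel showed that a variational generalized Nash equilibrium can be reached on a single timescale, with constant step sizes, if the game is strongly monotone and the graph is static and undirected. We give a constant-step algorithm, with one communication round per iteration, for *merely monotone* games over *time-varying directed* graphs. With an anchoring term, its iterates converge and the KKT residual of the last iterate is $O(1/k)$. Without anchoring, the residual is $o(1/\sqrt k)$, and convergence is linear for strongly monotone or monotone quadratic games with polyhedral local sets. The proof writes the algorithm as a proximal-point iteration whose error is driven by the second difference of the iterates.

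## I. Introduction

In an aggregative game, an agent's cost depends on its own action and on an average of all actions. Cournot markets, congestion problems and vehicle charging have this form. When the agents also share resources, the solution sought is a generalized Nash equilibrium (GNE).

Without a coordinator, each agent must estimate the aggregate from its neighbours' messages while the aggregate is moving. Gadjov and Pavel [1, Thm. 1] proved that estimates and actions can be updated together, with constant step sizes and exact convergence. Their proof absorbs the estimation error using strong monotonicity and a symmetric Laplacian, and they leave time-varying and directed graphs open. In this note we remove both requirements and obtain convergence rates.

*Literature Review:* Aggregate tracking in games goes back to [2], where exact convergence needs diminishing steps. The proximal algorithms of [3] use fixed steps, for strongly monotone games on static undirected graphs. The same monotonicity and graph assumptions appear in the recent works [4], [5], which allow nonlinear coupling constraints. Time-varying graphs are treated in [6], with doubly stochastic weights, a cocoercive pseudo-gradient and vanishing relaxation steps. The linear rates for GNE seeking in [7]–[9] require strong monotonicity, no local constraint sets, and a rank condition or equality constraints.

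For merely monotone games, existing methods use a coordinator [10], Tikhonov regularization with diminishing steps [11], or additional conditions on the pseudo-gradient or its extension [12]. The best rate we know for a single-timescale method under partial-decision information is that of Tatarenko and Nedić [13]. It is $O(k^{-1/2+\epsilon})$ for a gap function, on a static undirected graph and without coupling constraints. Fast rates are available for distributed composite monotone inclusions [14], but in a game the operator held by an individual agent is in general not monotone.

*Contributions:* We assume a monotone game, the Lipschitz condition of [1], and jointly strongly connected digraphs, which need not be balanced. Under one explicit step-size bound, we prove the following.

1. With anchoring, actions, aggregate estimates and multiplier estimates all converge, as in [1, Thm. 1]. The last-iterate KKT residual is $O(1/k)$ (Theorem 1). The result also covers non-aggregative games, where it improves the rate of [13].
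2. With all parameters constant, the residual is $o(1/\sqrt k)$. For polyhedral local sets and a strongly monotone or affine pseudo-gradient, convergence is linear, with no rank condition (Theorem 2).

The algorithm combines known components: higher-order dynamic consensus [15], push-sum [16], [17], the reflected gradient step [18] and Halpern's anchor [19]. Centralized last-iterate rates for anchored and reflected methods are proved in [20], [21], and the potential in Lemma 5 is of the type used there. The view of optimistic methods as inexact proximal-point methods is from [22]. Our contribution is to show that second-order tracking makes the network error small enough to be absorbed by monotonicity alone. Section VI shows that standard first-order tracking does not.

*Notations.* Norms are Euclidean or spectral unless indicated, and $col(\cdot)$ stacks vectors. An $N\times N$ matrix acts blockwise on stacked vectors, so Kronecker factors are omitted. We set $P_\parallel=\frac1N\mathbf 1\mathbf 1^T$ and $P_\perp=I-P_\parallel$. For a closed convex set $Z$, $P_Z$ is the projection and $N_Z$ the normal cone. Linear convergence means that the error is $O(\theta^k)$ for some $\theta<1$.

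## II. Background

### Monotone Operators

An operator $\mathcal M$ is monotone if $\langle R-R',z-z'\rangle\ge0$ whenever $R\in\mathcal Mz$ and $R'\in\mathcal Mz'$. If $T$ is continuous and monotone on a nonempty closed convex set $Z$, then $T+N_Z$ is maximally monotone. Its graph is then closed, and its zero set is closed and convex [23, Ch. 12].

We say that $\mathcal M$ has an *error bound* if there are $\kappa,\varepsilon>0$ such that
$$\operatorname{dist}(z,\operatorname{zer}\mathcal M)\le\kappa\|R\|\quad\text{whenever } R\in\mathcal Mz,\ \|R\|\le\varepsilon .$$
By Robinson's theorem [24], this holds if $\operatorname{zer}\mathcal M\neq\emptyset$ and the graph of $\mathcal M$ is a finite union of convex polyhedra.

### Graph Theory

At time $k$, the agents $\mathcal N=\{1,\dots,N\}$, $N\ge2$, communicate over a digraph $G_k$ that contains all self-loops. The weight matrix $W_k$ is column stochastic. We have $[W_k]_{ij}\ge\underline w>0$ if $j$ sends to $i$ at time $k$, and $[W_k]_{ij}=0$ otherwise. For instance, each sender may use the reciprocal of its out-degree. For $k\ge t\ge0$, let $\Phi(k,t)=W_{k-1}\cdots W_t$, with $\Phi(t,t)=I$, and
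$$\pi_k=\Phi(k,0)\mathbf 1,\qquad \Psi(k,t)=\operatorname{diag}(\pi_k)^{-1}\Phi(k,t)-P_\parallel .$$

## III. Game Formulation

Agent $i$ chooses $x_i\in\Omega_i\subset\mathbb R^{n_i}$ and has cost $J_i(x_i,\sigma(x))$, where
$$\sigma(x)=\frac1N\sum_{i=1}^NC_ix_i\in\mathbb R^n .$$
The model of [1] has $C_i=I$. A general game is obtained by choosing the $C_i$ so that $\sigma(x)=x$. The shared feasible set is $\mathcal K=\{x\in\Omega\mid Ax\le b\}$, with $\Omega=\prod_i\Omega_i$, $A=[A_1,\dots,A_N]$ and $b=\sum_ib_i\in\mathbb R^m$. Only agent $i$ knows $J_i,\Omega_i,C_i,A_i,b_i$.

**Assumption 1.** Each $J_i$ is continuously differentiable, and $J_i(x_i,\sigma(x))$ is convex in $x_i$ for fixed $x_{-i}$. Each $\Omega_i$ is compact and convex. There is $x^\circ\in\Omega$ with $Ax^\circ<b$.

Let $\mathbf F_i(x_i,u)=\nabla_{x_i}J_i(x_i,u)+\frac1NC_i^T\nabla_uJ_i(x_i,u)$. The pseudo-gradient is $F(x)=col(\mathbf F_i(x_i,\sigma(x)))$. A *variational GNE* is a point $x^*\in\mathcal K$ with $\langle F(x^*),x-x^*\rangle\ge0$ for all $x\in\mathcal K$. Under Assumption 1 such points exist, and they are characterized by the existence of $\lambda^*$ with [25]
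$$0\in F(x^*)+A^T\lambda^*+N_\Omega(x^*),\qquad 0\in\tfrac1N(b-Ax^*)+N_{\mathbb R^m_+}(\lambda^*).\tag{1}$$
We call $(x^*,\lambda^*)$ a KKT pair, and we measure accuracy by
$$\operatorname{res}(x,\lambda)=\operatorname{dist}\Big(0,\ \big[F(x)+A^T\lambda+N_\Omega(x)\big]\times\big[\tfrac1N(b-Ax)+N_{\mathbb R^m_+}(\lambda)\big]\Big).$$

**Assumption 2.** $F$ is monotone on $\Omega$.

**Assumption 3.** For some $B\ge1$, the union of any $B$ consecutive graphs $G_k$ is strongly connected.

We use Assumption 3 only through a standard push-sum estimate (cf. [17]).

**Lemma 1.** Under Assumption 3, there are $\Gamma\ge1$ and $q\in[0,1)$, depending only on $N,B,\underline w$, such that $\|\Psi(k,t)\|\le\Gamma q^{k-t}$ for all $k\ge t\ge0$.

*Proof:* See the Appendix. □

Any pair $(\Gamma,q)$ satisfying this estimate may be used below. For a constant doubly stochastic $W$, one can take $\Gamma=1$ and $q=\|W-P_\parallel\|$.

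## IV. Distributed Algorithm

Agent $i$ holds a dual variable $y_i\in\mathbb R^m_+$, and the common multiplier is defined as the average $\lambda(y)=\frac1N\sum_iy_i$. The $y_i$ need not agree, so the multiplier is simply one more aggregate to be tracked. With $z_i=(x_i,y_i)$, define
$$\phi_i(z_i)=(C_ix_i,\ y_i,\ A_ix_i-b_i),\qquad r_{i,k}=\phi_i(z_{i,k}).$$
Agent $i$ tracks the average of the $r_{j,k}$ by $u_{i,k}/\pi_{i,k}$, and the increment of this average by $v_{i,k}/\pi_{i,k}$. Their sum predicts the next average.

---

**Algorithm 1.** Start from $z_{i,-1}=z_{i,0}\in\Omega_i\times\mathbb R^m_+$, $u_{i,0}=r_{i,0}$, $v_{i,0}=0$, $\pi_{i,0}=1$. For $k\ge0$:
$$
\begin{aligned}
s_{i,k}&=(\hat\sigma_{i,k},\hat\lambda_{i,k},\hat g_{i,k})=(u_{i,k}+v_{i,k})/\pi_{i,k}\\
x_{i,k+1}&=P_{\Omega_i}\big[x_{i,k}+\beta_{k+1}(x_{i,0}-x_{i,k})-\alpha\big(\mathbf F_i(2x_{i,k}-x_{i,k-1},\hat\sigma_{i,k})+A_i^T\hat\lambda_{i,k}\big)\big]\\
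y_{i,k+1}&=P_{\mathbb R^m_+}\big[y_{i,k}+\beta_{k+1}(y_{i,0}-y_{i,k})+\alpha\hat g_{i,k}\big]\\
v_{i,k+1}&=\textstyle\sum_j[W_k]_{ij}v_{j,k}+r_{i,k+1}-2r_{i,k}+r_{i,k-1}\\
u_{i,k+1}&=\textstyle\sum_j[W_k]_{ij}u_{j,k}+v_{i,k+1}\\
\pi_{i,k+1}&=\textstyle\sum_j[W_k]_{ij}\pi_{j,k}
\end{aligned}
$$

---

The step size $\alpha>0$ is constant. The anchoring weight is either $\beta_k=1/k$ or $\beta_k\equiv0$.

**Remark 1.** An iteration uses one gradient evaluation, one local projection and one communication round. A message consists of $(u_{i,k},v_{i,k},\pi_{i,k})$, which is $2(n+2m)+1$ scalars.

To write the algorithm compactly, let $z=(x,y)$ and $Z=\Omega\times\mathbb R^{Nm}_+$. Let $\phi(z)=col(\phi_i(z_i))$, and let $\Theta$ be the linear part of this affine map. Define
$$\mathbf T(z,s)=\big(col(\mathbf F_i(x_i,\hat\sigma_i)+A_i^T\hat\lambda_i),\ -col(\hat g_i)\big).$$
Let $d_k=z_k-z_{k-1}$, so that $d_0=0$, and let $\delta_k=d_k-d_{k-1}$. For $k\ge1$,
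$$
\begin{aligned}
z_k&=P_Z\big[z_{k-1}+\beta_k(z_0-z_{k-1})-\alpha\mathbf T(2z_{k-1}-z_{k-2},s_{k-1})\big],\\
v_k&=W_{k-1}v_{k-1}+\Theta\delta_k,\qquad u_k=W_{k-1}u_{k-1}+v_k .
\end{aligned}\tag{2}
$$
With exact averages, $\mathbf T$ becomes
$$T(z)=\mathbf T(z,P_\parallel\phi(z))=\big(F(x)+A^T\lambda(y),\ \mathbf 1\otimes\tfrac1N(b-Ax)\big).$$
Set $\mathcal M=\alpha T+N_Z$ and $S=\operatorname{zer}\mathcal M$. The next lemma relates $\mathcal M$ to the game.

**Lemma 2.** Let Assumptions 1 and 2 hold.

(i) $\mathcal M$ is maximally monotone. For $R\in\mathcal Mz$ and $R'\in\mathcal Mz'$,
$$\langle R-R',z-z'\rangle\ge\alpha\langle F(x)-F(x'),x-x'\rangle .$$
Moreover, $S=\{z\in Z\mid (x,\lambda(y))\text{ is a KKT pair}\}\ne\emptyset$.

(ii) If $R\in\mathcal Mz$, then $\operatorname{res}(x,\lambda(y))\le\|R\|/\alpha$.

(iii) For any sequences with $R_k\in\mathcal Mz_k$ and $R_k\to0$, the sequence $(z_k)$ is bounded and $\operatorname{dist}(z_k,S)\to0$.

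*Proof:* See the Appendix. □

We next show that, apart from a transient, the prediction error depends only on second differences.

**Lemma 3.** For all $k\ge1$,
$$s_{k-1}-P_\parallel r_k=\Psi(k-1,0)P_\perp r_0+\sum_{t=1}^{k-1}(k-t+1)\Psi(k-1,t)\Theta\delta_t-P_\parallel\Theta\delta_k .\tag{3}$$

*Proof:* Solving the linear recursions in (2) gives
$$v_k=\sum_{t=1}^k\Phi(k,t)\Theta\delta_t,\qquad u_k=\Phi(k,0)r_0+\sum_{t=1}^k(k-t+1)\Phi(k,t)\Theta\delta_t .$$
Hence
$$s_{k-1}=\operatorname{diag}(\pi_{k-1})^{-1}\Big[\Phi(k-1,0)r_0+\sum_{t=1}^{k-1}(k-t+1)\Phi(k-1,t)\Theta\delta_t\Big].$$
Since $d_0=0$, we also have $r_k=r_0+\sum_{t=1}^k(k-t+1)\Theta\delta_t$. Subtract $P_\parallel r_k$ and use $\Psi(k-1,0)\mathbf 1=0$. □

## V. Convergence Analysis

We first write (2) as a proximal-point iteration for $\mathcal M$ with an error controlled by $\delta_k$. We then show, for each choice of $\beta_k$, that monotonicity controls $\delta_k$ in return. Our last assumption is the Lipschitz condition of [1, Assumption 4].

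**Assumption 4.** There is $l_F>0$ such that $\|\mathbf F_i(x_i,u)-\mathbf F_i(x_i',u')\|\le l_F(\|x_i-x_i'\|+\|u-u'\|)$ for all $i,x_i,x_i',u,u'$.

Let $l_T=1+l_F+\max_i\|A_i\|$ and $l_\phi=\max_i(1+\|C_i\|^2+\|A_i\|^2)^{1/2}$. Then $\|\Theta\|\le l_\phi$ and
$$\|\mathbf T(z,s)-\mathbf T(z',s')\|\le l_T(\|z-z'\|+\|s-s'\|).$$
Throughout this section, Assumptions 1–4 hold and
$$0<\alpha\le\frac{(1-q)^3}{288\,\Gamma\,l_T\,l_\phi}.\tag{4}$$
Set $\rho=(1+q)/2$, $\gamma=(1-\rho)^2/18$, $D_k=\operatorname{dist}(z_k,S)$, and
$$\eta_0=2\alpha l_T\Gamma\|P_\perp r_0\|,\qquad \eta_k=\rho\eta_{k-1}+\gamma\|\delta_k\|.\tag{5}$$

**Lemma 4.** For each $k\ge1$, there are $R_k\in\mathcal Mz_k$ and $e_k$ such that
$$d_k=\beta_k(z_0-z_{k-1})-R_k-e_k,\qquad\|e_k\|\le\eta_k .\tag{6}$$
Moreover, $\alpha l_T\|s_{k-1}-P_\parallel r_k\|\le\eta_k$.

*Proof:* Note that $2z_{k-1}-z_{k-2}=z_k-\delta_k$. Put $e_k=\alpha\mathbf T(z_k-\delta_k,s_{k-1})-\alpha T(z_k)$, and define $R_k$ by the equality in (6). The projection in (2) gives $R_k-\alpha T(z_k)\in N_Z(z_k)$, so $R_k\in\mathcal Mz_k$.

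Since $\rho\ge\max\{q,\frac12\}$, we have $q^{k-1}\le2\rho^k$. Since $\rho-q=1-\rho$, for $j\ge1$ we have
$$(j+1)q^{j-1}\le2jq^{j-1}\le2\,\frac{\rho^j-q^j}{\rho-q}\le\frac{2\rho^j}{1-\rho}.$$
Also $1+l_\phi\le2\Gamma l_\phi/(1-\rho)$. Thus (3) and Lemma 1 give
$$\|e_k\|\le\alpha l_T\big(\|\delta_k\|+\|s_{k-1}-P_\parallel r_k\|\big)\le\rho^k\eta_0+\frac{2\alpha\Gamma l_Tl_\phi}{1-\rho}\sum_{t=1}^k\rho^{k-t}\|\delta_t\| .$$
By (4), the coefficient of the sum is at most $\gamma$. The right-hand side is therefore at most $\eta_k$. □

We treat the anchored iteration first.

**Lemma 5.** Let $\beta_k=1/k$ and $Y_0=\eta_0/(1-\rho)^2$. Then $\|R_k\|\le(2D_0+3Y_0)/k$ for all $k\ge1$. Moreover, $\sum_kk^2\eta_k^2<\infty$ and $z_k\to P_S(z_0)$.

*Proof:* Let $z^*=P_S(z_0)$, $h_k=z_k-z_0$ and $Q_k=kR_k$, with $Q_0=0$ and $e_0=0$. By (6),
$$kd_k=-h_{k-1}-Q_k-ke_k,\qquad(k-1)d_k=-h_k-Q_k-ke_k .\tag{7}$$
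Both identities also hold for $k=0$. Fix $K\ge1$, write $|a_k|_K=(\sum_{k=1}^K\|a_k\|^2)^{1/2}$ for a sequence $(a_k)$, and set
$$X=|Q_k-Q_{k-1}|_K,\qquad Y=|k\eta_k|_K .$$

*Step 1: dissipation.* We have $\langle Q_k,(k-1)d_k\rangle-\langle Q_{k-1},kd_k\rangle\ge0$. Indeed, this expression is zero for $k=1$, and it equals $k(k-1)\langle R_k-R_{k-1},d_k\rangle$ for $k\ge2$. Substituting (7),
$$\langle Q_k,h_k\rangle-\langle Q_{k-1},h_{k-1}\rangle+\langle Q_k-Q_{k-1},Q_k+ke_k\rangle\le0 .$$
Multiply by 2, sum over $k\le K$, and apply the Cauchy–Schwarz inequality:
$$\|Q_K\|^2+2\langle Q_K,h_K\rangle+X^2\le2XY .$$
Monotonicity gives $\langle Q_K,z_K-z^*\rangle\ge0$, so $\langle Q_K,h_K\rangle\ge-D_0\|Q_K\|$. Therefore
$$(\|Q_K\|-D_0)^2+X^2\le D_0^2+2XY .\tag{8}$$

*Step 2: second differences.* Let $f_k=Q_k-Q_{k-1}+ke_k-(k-1)e_{k-1}$, so that $|f_k|_K\le X+2Y$. Subtracting consecutive instances of the first identity in (7) gives
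$$kd_k=(k-2)d_{k-1}-f_k,\qquad\text{that is,}\qquad k\delta_k=-2d_{k-1}-f_k .$$
Thus $d_1=-f_1$. For $k\ge2$, $d_k$ is a convex combination of $d_{k-1}$ and $-f_k/2$, so
$$k\|d_k\|^2+\|d_{k-1}\|^2\le(k-1)\|d_{k-1}\|^2+\tfrac12\|f_k\|^2 .$$
Summing over $2\le k\le K$ gives $|d_{k-1}|_K\le|f_k|_K$. Hence $|k\delta_k|_K\le3(X+2Y)$.

*Step 3: closing the loop.* For $1\le t\le k$ we have $k\le(k-t+1)t$. So (5) gives
$$k\eta_k\le k\rho^k\eta_0+\gamma\sum_{t=1}^k(k-t+1)\rho^{k-t}\|t\delta_t\| .$$
We have $\sum_{j\ge0}(j+1)\rho^j=(1-\rho)^{-2}$. Young's convolution inequality and Step 2 therefore yield $Y\le Y_0+(X+2Y)/6$, that is, $Y\le\frac32Y_0+\frac14X$. Inserting this in (8),
$$(\|Q_K\|-D_0)^2+\tfrac12(X-3Y_0)^2\le D_0^2+\tfrac92Y_0^2 .$$
Thus $\|Q_K\|\le2D_0+3Y_0$, and $X$ and $Y$ are bounded uniformly in $K$.

*Step 4: convergence.* This is the usual argument for Halpern iterations [26]. Let $p_k=z_0-z^*-ke_k$. By Step 3, $p_k\to z_0-z^*$. Equation (6) reads
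$$z_k-z^*+R_k=(1-\tfrac1k)(z_{k-1}-z^*)+\tfrac1kp_k .$$
Take the inner product with $z_k-z^*$ and write $a_k=\|z_k-z^*\|$. By monotonicity,
$$ka_k^2\le(k-1)a_{k-1}a_k+\langle p_k,z_k-z^*\rangle .$$
By induction, $a_k\le\sup_t\|p_t\|$. Using $2a_{k-1}a_k\le a_{k-1}^2+a_k^2$ and summing, we also get
$$a_k^2\le\frac2k\sum_{t=1}^k\langle p_t,z_t-z^*\rangle .$$
Since $R_k\to0$, every cluster point $\bar z$ of $(z_k)$ lies in $S$, and so satisfies $\langle z_0-z^*,\bar z-z^*\rangle\le0$. Hence $\limsup_t\langle p_t,z_t-z^*\rangle\le0$, and $a_k\to0$. □

Without the anchor, the errors are not known to be summable. We argue over windows of iterations instead.

**Lemma 6.** Let $\beta_k\equiv0$. Then $(z_k)$ is bounded, $D_k\to0$, $\sum_k\eta_k^2<\infty$, and $\|R_k\|+\eta_k=o(1/\sqrt k)$. If $\mathcal M$ has an error bound, then $\eta_k\to0$ linearly and $z_k$ converges linearly to a point of $S$.

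*Proof:* Here $d_k=-R_k-e_k$. For $k\ge2$, let $\Delta_k=\|R_k-R_{k-1}\|$.

*Step 1: a decreasing energy.* From $\langle R_k-R_{k-1},d_k\rangle\ge0$ we get
$$\|R_k\|^2-\|R_{k-1}\|^2+\Delta_k^2\le2\eta_k\Delta_k\le\tfrac12\Delta_k^2+2\eta_k^2 .\tag{9}$$
Let $\nu=1-\rho-2\gamma$, so that $\nu\ge16\gamma$. Since $\|\delta_k\|\le\Delta_k+\eta_k+\eta_{k-1}$, (5) gives
$$(1-\gamma)\eta_k\le(\rho+\gamma)\eta_{k-1}+\nu\,\Delta_k/16 .$$
As $1-\gamma=(\rho+\gamma)+\nu$, convexity of the square yields
$$(c+16)\eta_k^2\le c\,\eta_{k-1}^2+\Delta_k^2/16,\qquad c=16(\rho+\gamma)/\nu .$$
Add this to (9) and set $E_k=\|R_k\|^2+c\eta_k^2$. Then
$$E_k+14\eta_k^2\le E_{k-1},\qquad k\ge2 .\tag{10}$$
In particular, $E_k$ is nonincreasing and $\sum_k\eta_k^2<\infty$.

*Step 2: a window estimate.* With $z^*=P_S(z_{k-1})$, we have $z_k-z^*+R_k=z_{k-1}-z^*-e_k$. Taking squared norms and using monotonicity,
$$D_k^2+\|R_k\|^2\le(D_{k-1}+\eta_k)^2 .$$
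By induction on $K$, this implies
$$D_{j+K}^2+\sum_{k=j+1}^{j+K}\|R_k\|^2\le\Big(D_j+\sum_{k=j+1}^{j+K}\eta_k\Big)^2 .$$
For $j\ge1$, (10) gives $\sum_{k>j}\eta_k^2\le E_j/14$. By the Cauchy–Schwarz inequality,
$$KE_{j+K}\le\sum_{k=j+1}^{j+K}E_k\le2D_j^2+\frac{2K+c}{14}E_j .$$
Therefore
$$E_{j+K}\le\tfrac14E_j+\frac{2D_j^2}{K}\qquad(j\ge1,\ K\ge c).\tag{11}$$

*Step 3: rates.* Since $(\eta_k)$ is square summable, $D_j\le D_0+\sum_{k=1}^j\eta_k=o(\sqrt j)$. Taking $K=j\to\infty$ in (11) gives $\lim E_j\le\frac14\lim E_j$, so $E_j\to0$. By Lemma 2(iii), $(z_k)$ is bounded and $D_k\to0$.

Now (11) gives $2jE_{2j}\le\frac12jE_j+4D_j^2$ for $j\ge c$. Hence $jE_j\to0$ along powers of two, and then along all integers because $E_j$ is nonincreasing.

Under an error bound, $D_j^2\le\kappa^2E_j$ for all large $j$. For a fixed integer $K\ge\max\{c,8\kappa^2\}$, (11) then gives $E_{j+K}\le E_j/2$. So $\eta_k$ and $\|d_k\|\le\|R_k\|+\eta_k$ decay geometrically, which proves the last claim. □

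The next two lemmas give conditions under which the unanchored iterates converge to a single point. Both are proved in the Appendix.

**Lemma 7.** If $\Omega$ is polyhedral and $F$ is affine or strongly monotone on $\Omega$, then $\mathcal M$ has an error bound.

**Lemma 8.** Let $\beta_k\equiv0$. If $F$ is strongly monotone on $\Omega$ and $W_k\equiv W$ is doubly stochastic, then $z_k$ converges to a point of $S$.

We can now state the main results. Write $\lambda_k=\lambda(y_k)$.

**Theorem 1.** Let Assumptions 1–4 hold, let $\alpha$ satisfy (4), and let $\beta_k=1/k$. Then there is a KKT pair $(x^*,\lambda^*)$ such that the iterates of Algorithm 1 satisfy
$$x_{i,k}\to x_i^*,\qquad\hat\sigma_{i,k}\to\sigma(x^*),\qquad\hat\lambda_{i,k}\to\lambda^*\qquad\text{for all } i\in\mathcal N.\tag{12}$$
In particular, $x^*$ is a variational GNE. For every $k\ge1$,
$$\operatorname{res}(x_k,\lambda_k)\le\frac1k\left(\frac{2\operatorname{dist}(z_0,S)}{\alpha}+\frac{24\,\Gamma l_T\|P_\perp r_0\|}{(1-q)^2}\right).\tag{13}$$

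*Proof:* By Lemma 5, $z_k\to(x^*,y^*)=P_S(z_0)$ and $\eta_k\to0$. By Lemma 2(i), $x^*$ and $\lambda^*=\lambda(y^*)$ form a KKT pair. Lemma 4 gives $s_{k-1}-P_\parallel r_k\to0$, which proves (12). The bound (13) follows from Lemma 2(ii), Lemma 5 and $1-\rho=(1-q)/2$. □

**Theorem 2.** Let Assumptions 1–4 hold, let $\alpha$ satisfy (4), and let $\beta_k\equiv0$.

(i) We have $\operatorname{res}(x_k,\lambda_k)=o(1/\sqrt k)$, and the distance from $(x_k,\lambda_k)$ to the set of KKT pairs tends to zero. Also $\hat\sigma_{i,k}-\sigma(x_k)\to0$ and $\hat\lambda_{i,k}-\lambda_k\to0$. In particular, $x_k$ converges whenever the variational GNE is unique.

(ii) If $\Omega$ is polyhedral and $F$ is affine or strongly monotone on $\Omega$, then (12) holds for some KKT pair, with a linear rate.

(iii) If $F$ is strongly monotone on $\Omega$ and $W_k\equiv W$ is doubly stochastic, then (12) holds for some KKT pair, whether or not $\Omega$ is polyhedral.

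*Proof:* By Lemma 4,
$$\|s_k-P_\parallel r_k\|\le\frac{\eta_{k+1}}{\alpha l_T}+l_\phi\|d_{k+1}\| .$$
Given this bound, part (i) follows from Lemmas 2 and 6, part (ii) from Lemmas 6 and 7, and part (iii) from part (i) and Lemma 8. □

**Remark 2.** Theorem 1 obtains all three limits of [1, Thm. 1] without strong monotonicity and on time-varying digraphs. A connected undirected graph admits doubly stochastic weights, so Theorem 2(iii) recovers these limits in the setting of [1] with every parameter constant. The bound (4) involves no monotonicity modulus, error-bound constant or initial condition. The costs relative to [1] are longer messages and a common step size.

**Remark 3.** Without coupling constraints, monotonicity gives
$$\max_{x\in\Omega}\langle F(x),x_k-x\rangle\le\operatorname{diam}(\Omega)\operatorname{res}(x_k).$$
The left-hand side is the gap function of [13]. Taking $\sigma(x)=x$, Theorem 1 improves its rate from $O(k^{-1/2+\epsilon})$ to $O(1/k)$, at the last iterate. If $\mathbf F_i$ is Lipschitz only for $x_i\in\Omega_i$, as in [13], one uses $\mathbf F_i(P_{\Omega_i}x_i,u)$ in the algorithm, and the proofs are unchanged.

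The order $1/k$ in (13) matches the best centralized residual bounds [21]. For unconstrained saddle problems, it is the optimal dimension-free order for deterministic first-order methods [20]. We do not claim that the dependence on the network is optimal.

## VI. Example

This example shows the role of the second tracker. Take $N=2$, $\Omega_i=[-1,1]^2$, $C_i=I$, no coupling constraints, and $W_k=P_\parallel$. Let
$$J_i(x_i,\sigma)=2x_i^TU\sigma,\qquad U=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.$$
Then $\mathbf F_i(x_i,u)=U(2u-x_i)$, and $F(x)=(Ux_2,Ux_1)$ is skew-symmetric and hence monotone. The unique equilibrium is $0$. By Theorem 2(ii), Algorithm 1 with $\beta_k\equiv0$ converges to it linearly.

The algorithm of [1], with a common step $\tau$ and $x_{1,0}=x_{2,0}$, reduces near $0$ to $\xi_{k+1}=(I-\tau U)\xi_k$. This is unstable for every $\tau>0$.

Reflection alone does not repair this. Keep the unanchored action update of Algorithm 1, but track $p_k=2x_k-x_{k-1}$ by the standard first-order rule
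$$\hat\sigma_k=W\hat\sigma_{k-1}+p_k-p_{k-1},\qquad\hat\sigma_0=p_0 .$$
On the invariant subspace $x_1=-x_2=\xi$, and near $0$, we get
$$\xi_{k+1}=\xi_k-\alpha U(2\xi_k-5\xi_{k-1}+2\xi_{k-2}).$$
Identifying $U$ with multiplication by $-\mathrm i$, the characteristic equation is
$$\zeta^2(\zeta-1)=\mathrm i\alpha(2\zeta^2-5\zeta+2).$$
A root $\zeta=e^{\mathrm i\theta}$ must satisfy $\zeta^2-\zeta=\mathrm i\alpha(4\cos\theta-5)$, so $\cos2\theta=\cos\theta$. For $\alpha>0$, such a root exists exactly when $\alpha=\sqrt3/7$.

For small $\alpha$, one root is $1-\mathrm i\alpha+\alpha^2+O(\alpha^3)$, which lies outside the unit disc. For $\alpha>1/2$, the product of the roots has modulus $2\alpha>1$. By continuity, there is a root with $|\zeta|\ge1$ for every $\alpha>0$. Thus no step size makes this first-order scheme asymptotically stable.

## VII. Conclusion

We gave a single-timescale, constant-step GNE seeking algorithm for merely monotone aggregative games over time-varying digraphs. Tracking both the aggregate and its increment makes the network error depend on second differences, which monotonicity alone controls. We have not shown that the unanchored iterates converge to a single point in every monotone game. That question, nonlinear coupling constraints, and sharper dependence on the network are left for future work.

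## Appendix

*Proof of Lemma 1:* Let $H=(N-1)B$ and $p=\underline w^H$. As $k$ grows, the support of a column of $\Phi(k,t)$ never shrinks, and it gains an index every $B$ steps until it is full. So all entries of $\Phi(t+H,t)$ are at least $p$, and $p\le1/2$. It follows that $\pi_{i,k}\ge p$: use the self-loops for $k\le H$, and $\mathbf 1^T\pi_{k-H}=N$ for $k>H$.

Each $W_k$ is nonexpansive in the $1$-norm. If $\mathbf 1^Ta=0$, then
$$\|\Phi(t+H,t)a\|_1=\|(\Phi(t+H,t)-p\mathbf 1\mathbf 1^T)a\|_1\le(1-p)\|a\|_1 .$$
For any $a\in\mathbb R^N$, the vector $a'=a-\frac1N\pi_t\mathbf 1^Ta$ has zero sum and satisfies $\|a'\|_1\le2\sqrt N\|a\|$. Also $\Psi(k,t)a=\operatorname{diag}(\pi_k)^{-1}\Phi(k,t)a'$. The claim follows with $q=(1-p)^{1/H}$ and $\Gamma=2\sqrt N/(p(1-p))$. □

*Proof of Lemma 2:* (i) In $\langle T(z)-T(z'),z-z'\rangle$, the two terms containing $A$ are $\pm\langle\lambda(y)-\lambda(y'),A(x-x')\rangle$, and they cancel. This gives the inequality and maximal monotonicity.

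A point $z\in Z$ lies in $S$ exactly when the first inclusion in (1) holds for $(x,\lambda(y))$, $Ax\le b$, and $\langle y_i,b-Ax\rangle=0$ for all $i$. These inner products are nonnegative, so they all vanish exactly when $\langle\lambda(y),b-Ax\rangle=0$. Any KKT pair gives a point of $S$ by taking $y_i=\lambda^*$.

(ii) Write $R/\alpha=(a,c)$ with $c=col(c_i)$, and let $\lambda=\lambda(y)$. Then
$$a\in F(x)+A^T\lambda+N_\Omega(x),\qquad c_i\in\tfrac1N(b-Ax)+N_{\mathbb R^m_+}(y_i).\tag{14}$$
For each coordinate $j$, choose an agent $i(j)$ that maximizes $[y_i]_j$. Then $[y_{i(j)}]_j$ and $[\lambda]_j$ are both zero or both positive. So the vector with entries $[c_{i(j)}]_j$ lies in $\frac1N(b-Ax)+N_{\mathbb R^m_+}(\lambda)$, and its norm is at most $\|c\|$.

(iii) The first inclusion in (14) gives $\langle\lambda,Ax-Ax^\circ\rangle\le\langle F(x)-a,x^\circ-x\rangle$. The second gives $\langle\lambda,b-Ax\rangle=\langle y,c\rangle$. Adding them, with $\varepsilon=\min_j[b-Ax^\circ]_j>0$,
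$$\frac{\varepsilon}{N}\|y\|\le\langle\lambda,b-Ax^\circ\rangle\le\Big(\max_\Omega\|F\|+\|a\|\Big)\operatorname{diam}(\Omega)+\|c\|\|y\| .$$
So $(z_k)$ is bounded when $R_k\to0$. Its cluster points lie in $S$ because the graph of $\mathcal M$ is closed. □

*Proof of Lemma 7:* If $F$ is affine, the graph of $\mathcal M$ is a finite union of polyhedra, and Robinson's theorem applies.

If $F$ is $\mu$-strongly monotone, we reduce to the affine case, in the spirit of [27]. Let $x^*$ be the unique variational GNE. Define $\mathcal M'$ like $\mathcal M$, with $F$ replaced by $\tilde F(x)=F(x^*)+x-x^*$. The point $x^*$ also solves the variational inequality for $\tilde F$ on $\mathcal K$, and it is the only solution. The operators $\mathcal M$ and $\mathcal M'$ agree wherever $x=x^*$. Hence $\operatorname{zer}\mathcal M'=S$, and $\mathcal M'$ has an error bound with some constant $\kappa'$.

Let $R\in\mathcal Mz$ and $D=\operatorname{dist}(z,S)$. By Lemma 2(i), $\alpha\mu\|x-x^*\|^2\le\|R\|D$. The map $F-\tilde F$ is Lipschitz and vanishes at $x^*$. So there is $R'\in\mathcal M'z$ with
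$$\|R'\|\le\|R\|+C\sqrt{\|R\|D},$$
where $C$ does not depend on $z$ or $R$. By Lemma 2(iii), the right-hand side tends to zero as $\|R\|\to0$, uniformly in $z$. For small $\|R\|$ we therefore have
$$D\le\kappa'\|R\|+\kappa'C\sqrt{\|R\|D}\le\kappa'\|R\|+\tfrac12D+\tfrac12(\kappa'C)^2\|R\| .$$
This is an error bound with $\kappa=2\kappa'+(\kappa'C)^2$. □

*Proof of Lemma 8:* Let $\mu$ be the strong monotonicity modulus, and let $e_k^y$ be the $y$-block of $e_k$. It equals $-\alpha$ times the $\hat g$-block of (3). Here $\Psi(k,t)=W^{k-t}-P_\parallel$ depends only on $k-t$. The estimates in the proof of Lemma 4 thus give
$$e_k^y=\xi_k+\sum_{t=1}^kL_{k-t}\delta_t,\qquad\|\xi_k\|\le\eta_0\rho^k,\quad\|L_j\|\le\gamma\rho^j,$$
for some fixed matrices $L_j$. Let $\omega_k=\sum_{t=1}^kL_{k-t}d_t$. Since $d_0=0$, we have $e_k^y=\xi_k+\omega_k-\omega_{k-1}$. Young's convolution inequality gives
$$\sum_{k=1}^K\|\omega_k\|^2\le\frac1{18^2}\sum_{k=1}^K\|d_k\|^2 .\tag{15}$$

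Fix $z^*=(x^*,y^*)\in S$. By (6) and Lemma 2(i),
$$
\begin{aligned}
\|z_k-z^*\|^2-\|z_{k-1}-z^*\|^2+\|d_k\|^2&=2\langle d_k,z_k-z^*\rangle\\
&\le-2\alpha\mu\|x_k-x^*\|^2+2\eta_k\|x_k-x^*\|-2\langle e_k^y,y_k-y^*\rangle\\
&\le\frac{\eta_k^2}{2\alpha\mu}-2\langle e_k^y,y_k-y^*\rangle .
\end{aligned}
$$
Set $V_k=\|z_k-z^*\|^2+2\langle\omega_k,y_k-y^*\rangle$. Using $2\langle\omega_{k-1},y_k-y_{k-1}\rangle\le2\|\omega_{k-1}\|^2+\frac12\|d_k\|^2$, we obtain
$$V_k-V_{k-1}+\tfrac12\|d_k\|^2\le2\|\omega_{k-1}\|^2+\frac{\eta_k^2}{2\alpha\mu}+2\|\xi_k\|\|y_k-y^*\| .$$
By Lemma 6, $V_k$ is bounded and the last two terms are summable. Summing and using (15) shows that $(d_k)$ and $(\omega_k)$ are square summable. The whole right-hand side is then summable, so $V_k$ converges.

Since $\omega_k\to0$, the sequence $\|z_k-z^*\|$ converges for every $z^*\in S$. By Lemma 6, $(z_k)$ has a cluster point in $S$, and so it converges to that point. □
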